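\documentclass[twocolumn,aps,prl]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Corner Growth Near a Wall: An Exact and Universal Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A crystal that grows by filling the inner corners of an orthant has a deterministic limiting shape, whose evolution equation has only been conjectured. We prove the exact form of the true equation near the two-dimensional walls, in every dimension $d\ge3$. The first correction to the planar growth speed is an inverse square of the steep slope, and its amplitude is given by a stack of independent directed landscapes. In three dimensions this confirms the conjectured correction up to one universal constant, which we do not evaluate. In high dimension the true amplitude is asymptotically one sixth of the conjectured one, so the conjecture is false there.
\end{abstract}

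\maketitle

One-dimensional growing interfaces are by now understood in great detail. In solvable models the limiting shape is explicit~\cite{Rost}, the fluctuations follow the laws of the Kardar-Parisi-Zhang (KPZ) class~\cite{KPZ,J00}, and the full space-time scaling limit, the directed landscape, has been identified~\cite{DOV,DV}. Much less is known about the surface of a three-dimensional crystal. Its long-time shape has not been found even for the simplest rule that treats the three lattice directions alike.

This rule is corner growth. The positive orthant of $\mathbb Z^d$ starts empty, and a site is filled at unit rate once its predecessors in the orthant are full. For $d=2$ the interface approaches $\sqrt x+\sqrt y=\sqrt t$~\cite{Rost}. For $d=3$, Olejarz, Krapivsky, Redner, and Mallick~\cite{OKRM} used symmetry to conjecture that the height $z(x,y;t)$ obeys
\begin{equation}
\label{conj3}
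z_t=\frac{z_x}{z_x-1}\left[1+\frac{z_x}{(z_y-1)(z_x+z_y)}\right],
\end{equation}
and they proposed an extension to every $d$. Equation~\eqref{conj3} gives the diagonal speed $1/8$, whereas Singh and Rajesh measured $0.12606(2)$~\cite{SR}. The discrepancy has remained unexplained~\cite{reply,OK}, and deformations of \eqref{conj3} have been fitted to the data~\cite{OKRM,OK}. We know of no published derivation of any term of the true equation beyond its value on the walls.

Here we derive the next term. We prove that there is a constant $0<C<\infty$ such that, for fixed $z_x<0$ and $z_y\to-\infty$,
\begin{equation}
\label{law3}
z_t=\frac{z_x}{z_x-1}\left[1+C\,\frac{z_x}{z_y^2}+o(z_y^{-2})\right].
\end{equation}
Correspondingly, for fixed $x,y>0$ and $z\to0$, the interface reaches the point $(x,y,z)$ at time
\begin{multline}
\label{shape3}
t=(\sqrt x+\sqrt y)^2\\
+3\Big(\frac C4\Big)^{1/3}\frac{(\sqrt x+\sqrt y)^{4/3}}{(xy)^{1/6}}\,z^{2/3}+o(z^{2/3}).
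\end{multline}
The constant $C$ is the same at every point of the wall and is defined by the directed landscape alone. Equation~\eqref{conj3} has the form \eqref{law3} with $C=1$. We do not evaluate $C$, so we neither prove nor disprove \eqref{conj3} itself.

The closest earlier results concern the axis of a two-dimensional corner. There Glynn and Whitt~\cite{GW} defined a universal constant through a stack of Brownian motions, and Martin~\cite{Martin} proved a universal square-root law. We follow their plan one dimension higher, with directed landscapes in place of Brownian motions.

To state the general result, give each site of $\mathbb Z^d$ an independent exponential waiting time of mean one. Let $G(P,Q)$ be the largest total waiting time along a directed path from $P$ to $Q$, with the first site omitted. Then $G(P,Q)+G(Q,R)\le G(P,R)$, and $Q$ is filled at time $G(0,Q)$ plus the waiting time of the origin. The limit
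\[
g(x)=\lim_{N\to\infty}N^{-1}\langle G(0,\lfloor Nx\rfloor)\rangle
\]
is finite, concave, homogeneous of degree one, and continuous on the closed orthant, and the limiting interface is $g=t$~\cite{Martin}. Superadditivity gives $g(Q)\ge\langle G(0,Q)\rangle$.

For a vector $m$ with positive entries, put
\begin{equation}
\label{Jdef}
J(m)=\min_{x\ne0}\,\frac{m\cdot x}{g(x)}\,.
\end{equation}
This function is symmetric and homogeneous of degree one. By concavity of $g$, the plane $m\cdot x=J(m)t$ is tangent to the interface. Hence the height $h=x_d$, with slopes $h_i$, obeys $h_t=J(-h_1,\dots,-h_{d-1},1)$ wherever $g$ is differentiable. In this notation the conjecture of Ref.~\cite{OKRM} reads
\begin{equation}
\label{conjd}
J(m)=\prod_{\emptyset\ne S\subseteq\{1,\dots,d\}}\Big(\sum_{i\in S}m_i\Big)^{(-1)^{|S|+1}}.
\end{equation}

The directed landscape~\cite{DOV} is a random continuous function $\mathcal L(u;v)$ of two space-time points $u=(\xi,\tau)$ and $v=(\xi',\tau')$ with $\tau<\tau'$. It is superadditive and is independent over disjoint time intervals. Its law is invariant under translations, under the $1{:}2{:}3$ scaling of height, space and time, and under shears after an additive correction. The variable $\chi=\mathcal L(0,0;0,1)$ has the GUE Tracy-Widom law. We set $\mathcal L(u;u)=0$, and $\mathcal L(u;v)=-\infty$ for all other pairs with $\tau'\le\tau$.

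Write $d=n+2$, and attach an independent landscape $\mathcal L^k$ to each \emph{layer} $k\in\mathbb Z^n$. We denote the sum of the entries of a vector $k$ by $|k|$. For $k\ge0$ and $j=|k|$, define
\begin{equation}
\label{stack}
\mathcal L_k(u;v)=\sup\sum_{i=0}^{j}\mathcal L^{k^{(i)}}(u_i;u_{i+1}).
\end{equation}
The supremum runs over directed lattice paths $0=k^{(0)},\dots,k^{(j)}=k$ and over points $u=u_0,\dots,u_{j+1}=v$. Applying the same scaling and shear to all layers shows that, in law,
\begin{equation}
\label{shear}
\mathcal L_k(0,0;\xi,T)=T^{1/3}\mathcal L_k(0,0;0,1)-\xi^2/T.
\end{equation}
Let $\gamma_k=\langle\mathcal L_k(0,0;0,1)\rangle$. For $c\in(0,\infty)^n$ put
\begin{equation}
\label{Phi}
\Phi(c)=\sup_{k,\,T>0}\frac{\gamma_kT^{1/3}-c\cdot k}{T}
=\frac4{27}\sup_{k\ne0}\frac{\gamma_k^3}{(c\cdot k)^2}\,.
\end{equation}
Our main result is that $0<\Phi<\infty$ and that, for all fixed $a,b>0$ and $c$,
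\begin{equation}
\label{main}
J(a,b,sc)=\frac{ab}{a+b}\left[1-\frac{ab\,\Phi(c)}{s^2}+o(s^{-2})\right]
\end{equation}
as $s\to\infty$. For $n=1$ we have $\Phi(c)=C/c^2$ with
\begin{equation}
\label{Cdef}
C=\frac4{27}\sup_{k\ge1}\frac{\gamma_k^3}{k^2}\,,
\end{equation}
and \eqref{law3} is the case $a=-z_x$, $b=1$, $sc=-z_y$.

The exponent has a simple heuristic origin, akin to the finite-size correction of Krug and Meakin~\cite{KM}. Near a wall the interface is a train of one-dimensional KPZ steps a distance $s$ apart. Neighbors meet after a time of order $s^3$, and each meeting delays the trailing step by a distance of order $s$. The rest of this paper gives a proof that does not use this picture.

Since $J$ is homogeneous and $\Phi(rc)=\Phi(c)/r^2$, we may assume that $1/a+1/b=1$. We assign to the site $P=(P_1,P_2,k)$ the layer $k$ and the planar \emph{position} $p=(P_1,P_2+|k|)$. A change of layer then moves the position by $(0,1)$. For a large parameter $\ell$, the scaled coordinates of $p$ are
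\[
\xi=\frac{a^2p_1-b^2p_2}{2\ell^2}\,,\qquad
\tau=\frac{\nu(p_1+p_2)}{\ell^3}\,,
\]
where $\nu=a^3b^3/(a^2+b^2)$. On the ray $\xi=0$ one has $ap_1+bp_2=\tau\ell^3/(ab)$. The scaled passage time is
\[
W(P,Q)=\frac{G(P,Q)-a\,\Delta p_1-b\,\Delta p_2}{\ell}\,,
\]
where $\Delta$ denotes the increment from $P$ to $Q$. The same formula defines the scaled weight of a single path. Within one layer we also write $W(p,q)$.

We use three known planar results.

(a) Within one layer, $W$ converges in law to $\mathcal L$ as $\ell\to\infty$, uniformly on compact subsets of $\{\tau<\tau'\}$ (Ref.~\cite{DV}, Theorems 1.7 and 1.8). Our time coordinate differs from the one used there by $O(\xi/\ell)$, which does not affect the limit.

(b) If $G$ is the passage time across an $i\times j$ rectangle, with all sites counted, and $0<r<r'<1$, then
\[
\big\langle e^{(r'-r)G}\big\rangle\le\Big(\frac{r'}{r}\Big)^i\Big(\frac{1-r}{1-r'}\Big)^j.
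\]
This follows from an identity of Rains~\cite{Rains}; see Proposition 2.1 of Ref.~\cite{EJS}.

(c) Let $q$ stay within a bounded lattice distance of the point with scaled coordinates $(0,T)$, where $T>0$ is fixed. Then the negative part of $W(0,q)$ is uniformly integrable as $\ell\to\infty$. This follows from the identification of $G$ with the top Laguerre eigenvalue~\cite{J00} and the lower tail bound of Ref.~\cite{LR}.

We begin with an estimate in a single layer. Let $M(u,v)$ be the maximum of $W(p,q)$ when the scaled coordinates of $p$ and $q$ lie in the unit squares centered at $u$ and $v$. We claim that for each $\beta>0$ there are constants $K$ and $\ell_0$, depending only on $a,b,\beta$, such that
\begin{equation}
\label{one}
\big\langle e^{M(u,v)}\big\rangle\le K\exp\!\big[(\tfrac1{12}+2\beta^2)\Delta\tau-\beta|\Delta\xi|\big]
\end{equation}
for all $u,v$ and all $\ell\ge\ell_0$. Here $\Delta$ refers to $v-u$.

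First fix $p\le q$. In (b) take $r'-r=1/\ell$ and $(r+r')/2=1/a\pm\beta/\ell$, with the sign of $\Delta\xi$. Up to an error $O(1/\ell)$, the quantity $\ln\langle e^{W(p,q)}\rangle$ is at most
\[
\int_r^{r'}\!\Big[\Delta p_1\Big(\frac1y-a\Big)+\Delta p_2\Big(\frac1{1-y}-b\Big)\Big]dy.
\]
Expand about $y=1/a$, and note that $a^3\Delta p_1+b^3\Delta p_2=\ell^3\Delta\tau+O(\ell^2|\Delta\xi|)$. The integral equals
\[
-2\beta|\Delta\xi|+(\tfrac1{12}+\beta^2)\Delta\tau+O\big((\Delta\tau+|\Delta\xi|)/\ell\big).
\]
This proves \eqref{one} for single points.

To pass to squares we extend the paths at both ends, a standard device (see, e.g., Ref.~\cite{BSS}). Let $p^-$ and $q^+$ be the positions nearest to $u-(0,2)$ and $v+(0,2)$. Consider the event $\mathcal E$ that $W(p^-,p)\ge-K_0$ for all $p$ in the first square and $W(q,q^+)\ge-K_0$ for all $q$ in the second. By (a) and translation invariance, $\mathcal E$ has probability at least $1/2$ for a fixed large $K_0$. On $\mathcal E$ we have $M\le W(p^-,q^+)+2K_0$. Both $M$ and $\mathcal E$ are increasing in the waiting times, so the Harris inequality~\cite{Harris} gives
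\[
\tfrac12\langle e^M\rangle\le\langle e^M\mathbf 1_{\mathcal E}\rangle\le e^{2K_0}\big\langle e^{W(p^-,q^+)}\big\rangle,
\]
and \eqref{one} follows.

Now allow changes of layer. Consider a path that visits the layers $k^{(0)},\dots,k^{(j)}$. Let $p^{(0)}$ and $p^{(j+1)}$ be its end positions, and for $1\le i\le j$ let $p^{(i)}$ be its last position in layer $k^{(i-1)}$. Because first sites are omitted, its scaled weight is at most
\begin{equation}
\label{split}
\sum_{i=0}^{j}W\big(p^{(i)},p^{(i+1)}\big),
\end{equation}
where the $i$th term is evaluated in layer $k^{(i)}$.

Tile the $(\xi,\tau)$ plane by unit squares with integer centers. Let $M_k$ be the maximum of $W$ between two given squares, in layers that differ by $k$. After enlarging $K$, still independently of $n$, we have
\begin{equation}
\label{many}
\big\langle e^{M_k}\big\rangle\le K(nK)^{|k|}\exp\!\big[(\tfrac1{12}+3\beta^2)\Delta\tau-\tfrac\beta2|\Delta\xi|\big].
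\end{equation}
To see this, record the layers visited and the squares that contain $p^{(1)},\dots,p^{(j)}$. For a given record, \eqref{split} is bounded by a sum of $j+1$ independent variables that satisfy \eqref{one}. There are at most $n^j$ sequences of layers. The times of the squares are nondecreasing, so they can be chosen in
\[
\binom{\Delta\tau+j}{j}\le e^{\beta^2\Delta\tau}\big(1-e^{-\beta^2}\big)^{-j}
\]
ways. Half of the spatial decay in \eqref{one} pays for the sum over spatial coordinates, and the other half gives the last term in \eqref{many}. The same argument allows $|\Delta\xi|$ to be replaced by $R$ if we keep only paths that change layer in a square at spatial distance at least $R$ from the first one.

We next identify the limit for a fixed number of layers. Let $P$ and $Q$ lie in layers $0$ and $k$, with scaled coordinates tending to $(0,0)$ and $(\xi,T)$, where $T>0$. Then
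\begin{equation}
\label{limit}
W(P,Q)\longrightarrow\mathcal L_k(0,0;\xi,T)\quad\text{in law.}
\end{equation}
Along any sequence $\ell\to\infty$, Skorokhod's theorem lets us assume that the convergence in (a) is almost sure in the finitely many layers involved. A change of layer moves the position by one lattice unit and lowers the scaled weight by at most $b/\ell$. Hence every chain of points in \eqref{stack} can be imitated on the lattice, and $\liminf W\ge\mathcal L_k$.

For the opposite inequality we must control distant changes of layer and very short stays in a layer. Fix $\epsilon>0$ and take $\beta=4$. By the remark following \eqref{many}, the probability that some path changes layer outside $|\xi|\le R$ and has scaled weight above $-R$ is $O(e^{-R})$. Since $W(P,Q)$ is bounded below in probability, we can choose $R$ so that, with probability at least $1-\epsilon$, all the points $p^{(i)}$ of the optimal path lie in the region $|\xi|\le R$, $-1\le\tau\le T+1$.

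For $\eta=2^{-i}$, let $S_\eta$ be the maximum of $W(p,q)+|\Delta\xi|/\eta$ over pairs in one of our layers, with $p$ in this region and $\Delta\tau\le\eta^3$. Apply \eqref{one} with $\eta\ell$ in place of $\ell$. On that scale the region is covered by $O(\eta^{-5})$ squares, so $\langle e^{S_\eta/\eta}\rangle=O(\eta^{-5})$ when $\eta\ell\ge\ell_0$. Therefore
\begin{equation}
\label{short}
S_\eta\le7\eta\ln(1/\eta)
\end{equation}
fails with probability $O(\eta^2)$. For a small enough $\eta_0$, with probability at least $1-\epsilon$, it holds for all dyadic $\eta$ between $\ell_0/\ell$ and $\eta_0$.

Call $\ell$ good if both of these events occur. Any infinite sequence of good $\ell$ has a subsequence along which the optimal path visits a fixed sequence of layers and its points $p^{(i)}$ converge in scaled coordinates. A term of \eqref{split} with positive limiting duration converges to the corresponding landscape value. By \eqref{short}, a term with vanishing duration has upper limit at most zero, and it tends to $-\infty$ unless its limiting endpoints coincide. Thus $\limsup W\le\mathcal L_k$ along good $\ell$. As $\epsilon$ is arbitrary, this proves \eqref{limit}.

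We can now bound $\Phi$. Equations \eqref{many} and \eqref{limit}, with Fatou's lemma and Jensen's inequality, give
\[
\gamma_kT^{1/3}\le\ln K+|k|\ln(nK)+(\tfrac1{12}+3\beta^2)(T+1).
\]
Concatenating chains in \eqref{stack} shows that $\gamma_kT^{1/3}$ is superadditive in $(k,T)$. Apply the last bound to $(jk,jT)$, divide by $j$, and let $j\to\infty$. The additive constants disappear, and the scaling of $\Phi$ yields
\begin{equation}
\label{Phiup}
\Phi(c)\le(\tfrac1{12}+3\beta^2)\left[\frac{\ln(nK)}{\min_ic_i}\right]^2.
\end{equation}
Also $\Phi>0$, because $\mathcal L_k(0,0;0,1)$ is at least the maximum of $|k|+1$ independent copies of $\chi$, so that $\gamma_k>0$ for large $|k|$. Finally, the stack is independent over disjoint time intervals, so the superadditive ergodic theorem~\cite{Kingman} shows that almost surely
\begin{equation}
\label{king}
\lim_{j\to\infty}j^{-1}\mathcal L_{jk}(0,0;0,jT)\le T\Phi(c)+c\cdot k.
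\end{equation}

One half of \eqref{main} is now immediate. Take $\ell=s$ and $m=(a,b,sc)$. Let $Q$ be the site of layer $k$ nearest to the scaled point $(0,T)$. By \eqref{limit} and (c),
\begin{equation}
\label{mean}
\liminf_{\ell\to\infty}\,\langle W(0,Q)\rangle\ge\gamma_kT^{1/3}.
\end{equation}
Since $m\cdot Q=T\ell^3/(ab)+\ell\,c\cdot k+O(1)$, we find
\[
\frac1J-1\ge\frac{\langle G(0,Q)\rangle}{m\cdot Q}-1
\ge\frac{ab}{s^2}\left[\frac{\gamma_kT^{1/3}-c\cdot k}{T}-o(1)\right].
\]
Optimizing over $k$ and $T$ gives $1/J-1\ge[ab\,\Phi(c)-o(1)]/s^2$.

The other half is harder, because the number of layers must tend to infinity before $\ell$ does. We use coarse graining and a fractional moment, in the spirit of Ref.~\cite{CV}. Take $\beta=4$ in \eqref{many}, and suppose for the moment that every $c_i\ge2+\ln(n^2K)$. With $m=(a,b,b+\ell c_1,\dots,b+\ell c_n)$, we shall prove that
\begin{equation}
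\label{upper}
\max_{|x|=1}\,[g(x)-m\cdot x]\le\frac{\nu}{\ell^2}\,[\Phi(c)+o(1)].
\end{equation}
The relevant passage time is
\[
X(P,Q)=W(P,Q)-c\cdot\Delta k=\frac{G(P,Q)-m\cdot(Q-P)}{\ell}\,.
\]

Fix $0<\delta<1$, a number $A\ge1$, and an integer $\kappa\ge2A$. Put $T=\kappa/\delta$ and $\theta=A/T$. We will take the limits $\ell\to\infty$, $\kappa\to\infty$, $A\to\infty$, $\delta\to0$, in this order.

Call $p_1+p_2$ the \emph{level} of a site. Let $H=\lfloor T\ell^3/\nu\rfloor$, and let $E$ be the position of level $H$ nearest to the ray $\xi=0$. Let $w=\lfloor2\kappa\ell^2/(a^2+b^2)\rfloor$. For each integer $r\ge0$, divide level $rH$ into cells labeled by $(\alpha,\lambda)\in\mathbb Z\times\mathbb Z^n$. The cell $(\alpha,\lambda)$ consists of the positions $rE+(i,-i)$ with $\lfloor i/w\rfloor=\alpha$, in the layers with $\lfloor k/\kappa\rfloor=\lambda$. All cells are translates of one another, and each has $\xi$-width $\kappa+o(1)$.

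Let $Y(\alpha,\lambda)$ be the maximum of $X$ from cell $(0,0)$ of level $0$ to cell $(\alpha,\lambda)$ of level $H$. Only $\lambda\ge0$ occurs. A path from the origin to a site $Q$ of level $rH$ splits into $r$ pieces that use disjoint sets of levels. Summing over the cells that it visits gives
\[
e^{\theta\langle X(0,Q)\rangle}\le\big\langle e^{\theta X(0,Q)}\big\rangle\le Z^r,\qquad
Z=\sum_{\alpha,\lambda}\big\langle e^{\theta Y(\alpha,\lambda)}\big\rangle.
\]
Letting $r\to\infty$ with $Q/(rH)\to x$, we obtain
\begin{equation}
\label{Zbound}
\frac{H}{T\ell}\max_{|x|=1}\,[g(x)-m\cdot x]\le\frac{\ln Z}{A}\,.
\end{equation}
The prefactor on the left is asymptotic to $\ell^2/\nu$.

Distant cells contribute little to $Z$. A path counted in $Y(\alpha,\lambda)$ has $O(\kappa^{n+1})$ choices of initial square and layer. For large $\ell$ it satisfies
\[
|\Delta k|\ge\kappa(|\lambda|-n),\qquad|\Delta\xi|\ge\tfrac34\kappa(|\alpha|-1)-1.
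\]
Sum \eqref{many} over the initial and final squares and layers. By our choice of $c$, the sum over $\Delta k$ converges with a factor $e^{-|\Delta k|}$ to spare. The sum over final squares converges with a factor $e^{-4|\Delta\xi|/3}$ to spare. Since $1\le\kappa\le T$, we get
\[
\big\langle e^{Y(\alpha,\lambda)}\big\rangle\le\exp[K_1T-\kappa(|\alpha|+|\lambda|)],
\]
where $K_1>0$ does not depend on $\delta$, $\kappa$, or $\ell$. As $2\theta\le1$, Jensen's inequality gives
\begin{equation}
\label{tail}
\big\langle e^{\theta Y}\big\rangle\le e^{A[K_1-\delta(|\alpha|+|\lambda|)]},\qquad
\big\langle e^{2\theta Y}\big\rangle\le e^{2AK_1}.
\end{equation}
Hence the cells with $|\alpha|+|\lambda|>2K_1/\delta$ contribute at most $\sum e^{-\delta(|\alpha|+|\lambda|)/2}$ to $Z$. This bound is independent of $A$, $\kappa$, and $\ell$.

Fix one of the finitely many remaining cells, and let $P^*,Q^*$ attain $Y(\alpha,\lambda)$. Let $P^-$ be the site of layer $0$ nearest to the scaled point $(0,-\kappa)$. Let $Q^+$ be the site of layer $\kappa(\lambda+\mathbf1)$ nearest to $(\alpha\kappa,T+\kappa)$, where $\mathbf1=(1,\dots,1)$. By superadditivity,
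\[
W(P^*,Q^*)\le W(P^-,Q^+)-W(P^-,P^*)-W(Q^*,Q^+).
\]

The sites $P^*$ and $Q^*$ depend only on levels $1,\dots,H$, which the last two terms do not use. Given $P^*$ and $Q^*$, each of these two passage times is, up to $o(1)$, at least a single-layer passage time of duration $\kappa+o(1)$ and spatial offset at most $\kappa+o(1)$. By (a) and \eqref{shear}, it asymptotically dominates $\kappa^{1/3}\chi-\kappa$ in law, uniformly over the possible $P^*$ and $Q^*$. So both exceed $-2\kappa$ with probability tending to one, as $\ell\to\infty$ and then $\kappa\to\infty$.

In the same limit, \eqref{limit}, \eqref{shear}, and \eqref{king} with $j=\kappa$ show that
\[
W(P^-,Q^+)\le(T+2\kappa)\Phi(c)+\kappa\,c\cdot(\lambda+\mathbf1)+\kappa
\]
with probability tending to one. The layers of $P^*$ and $Q^*$ differ by at least $\kappa(\lambda-\mathbf1)$. Subtracting this cost, we conclude that with probability tending to one
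\[
Y(\alpha,\lambda)\le T\,[\Phi(c)+\epsilon],\qquad\epsilon=\delta\,[2\Phi(c)+2|c|+5].
\]
By \eqref{tail} and the Cauchy-Schwarz inequality, the exceptional event contributes $o(1)$ to $\langle e^{\theta Y}\rangle$. Altogether
\[
\limsup_{\kappa\to\infty}\,\limsup_{\ell\to\infty}Z\le K_2\,e^{A[\Phi(c)+\epsilon]},
\]
where $K_2$ depends on $\delta$ but not on $A$. Insert this into \eqref{Zbound}, let $A\to\infty$, and then let $\delta\to0$. This proves \eqref{upper}.

Now let $c$ be arbitrary and $m=(a,b,sc)$. Choose $r$ so large that \eqref{upper} applies to $rc$, and put $\ell=(s-b/\min_ic_i)/r$. Then $b+\ell rc_i\le sc_i$, so
\[
g(x)-m\cdot x\le\nu\,[\Phi(c)+o(1)]/s^2\qquad(|x|=1).
\]
Let $x$ be a minimizer in \eqref{Jdef} with $|x|=1$. The planar solution gives $J\le1$, so $g(x)\ge m\cdot x$. Therefore the last $n$ entries of $x$ vanish as $s\to\infty$. By continuity of $g$, any limit point satisfies $(\sqrt{x_1}+\sqrt{x_2})^2\ge ax_1+bx_2$, which forces $a^2x_1=b^2x_2$. It follows that $m\cdot x\ge\nu/(ab)-o(1)$, and so
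\[
\frac1J-1=\frac{g(x)-m\cdot x}{m\cdot x}\le\frac{ab\,\Phi(c)+o(1)}{s^2}\,.
\]
This completes the proof of \eqref{main}.

The shape \eqref{shape3} follows quickly. Given $x,y>0$, set $N=(\sqrt x+\sqrt y)^2$, $a=\sqrt{N/x}$, and $b=\sqrt{N/y}$. Then $1/a+1/b=1$ and $ax+by=N$. By \eqref{Jdef}, $g(x,y,z)\le(N+sz)/J(a,b,s)$. Choosing $s^3=2abNC/z$ and using \eqref{main}, we get
\[
g(x,y,z)\le N+\big[3(C/4)^{1/3}+o(1)\big](abN)^{1/3}z^{2/3}.
\]
Conversely, fix $k\ge1$ and let $Q=(\lfloor kx/z\rfloor,\lfloor ky/z\rfloor,k)$. With $\ell^3=abNk/z$ and $T=1$, Eq.~\eqref{mean} gives
\begin{align*}
g(x,y,z)&\ge(z/k)\,\langle G(0,Q)\rangle\\
&\ge N+\big[\gamma_kk^{-2/3}-o(1)\big](abN)^{1/3}z^{2/3}.
\end{align*}
By \eqref{Cdef}, the supremum of $\gamma_kk^{-2/3}$ is $3(C/4)^{1/3}$. Since $abN=N^2/\sqrt{xy}$, this proves \eqref{shape3}. In particular, the section $x=y$ of the interface leaves the wall as
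\[
\frac xt=\frac14-\frac34\,\big[C^{1/3}+o(1)\big]\Big(\frac zt\Big)^{2/3}.
\]

The law \eqref{law3} also decides among the equations considered in Ref.~\cite{OKRM}. Both of the one-parameter families introduced there, with mixing parameter $\mu$, have the expansion
\[
z_t=\frac{z_x}{z_x-1}\left[1-\frac{\mu\,z_x}{(z_x-1)\,z_y}+O(z_y^{-2})\right].
\]
The term of order $1/z_y$ contradicts \eqref{law3} unless $\mu=0$. This excludes the fitted values $\mu\approx0.074$ and $\mu\approx0.079$, as well as the surface $\sqrt x+\sqrt y+\sqrt z=\sqrt t$, which corresponds to $\mu=-1$.

In high dimension the amplitude itself can be found asymptotically. Expanding the conjecture \eqref{conjd} at large $s$ reproduces the form \eqref{main}, with $\Phi(\mathbf1)$ replaced by
\[
\sum_{j=1}^n\binom nj\frac{(-1)^{j+1}}{j^2}=\int_0^\infty\! u\,\big[1-(1-e^{-u})^n\big]\,du.
\]
This is asymptotic to $\frac12(\ln n)^2$. The true amplitude is instead
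\begin{equation}
\label{highd}
\Phi(\mathbf1)=\big[\tfrac1{12}+o(1)\big](\ln n)^2,\qquad n\to\infty.
\end{equation}
The upper bound is \eqref{Phiup}, because $K$ does not depend on $n$ and $\beta$ is arbitrary.

For the lower bound, build a chain from layer $0$ to layer $\mathbf1$ through the points $(0,0),(0,1),\dots,(0,n)$. At time $i-1$, step in the unused direction whose layer has the largest value of $\mathcal L(0,i-1;0,i)$. These values are independent of one another and of the earlier choices. Since $\ln\mathrm{Prob}(\chi>u)\sim-\frac43u^{3/2}$~\cite{TW}, the largest of $j$ of them has mean asymptotic to $(\frac34\ln j)^{2/3}$. Summing over $j\le n$ gives
\[
\gamma_{\mathbf1}\,n^{1/3}\ge[1-o(1)]\,n\,(\tfrac34\ln n)^{2/3},
\]
and the term $k=\mathbf1$ in \eqref{Phi} yields \eqref{highd}. Thus \eqref{conjd} overstates the slowing down near a wall by a factor that tends to six, and it is false in all sufficiently high dimensions.

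The main open problem is the value of $C$. Since $k^{1/3}\gamma_k$ is superadditive, the supremum in \eqref{Cdef} is a limit. A necessary condition for \eqref{conj3} is therefore
\[
\lim_{k\to\infty}\gamma_k/k^{2/3}=3/4^{1/3}\approx1.890,
\]
a statement about the directed landscape that contains no lattice parameters. The measured diagonal speed exceeds the conjectured one, which may suggest that $C<1$, but we have no proof. A second problem is to describe the laws in \eqref{limit}, which govern the fluctuations of the $k$th layer from the wall and reduce to the Tracy-Widom law for $k=0$. Away from the walls, the evolution equation remains unknown.

\end{document}
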